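\documentclass[12pt,aps,showkeys,amsmath,amssymb,nofootinbib,preprint]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Optimal prediction of Hadron Resonance Gas (HRG) particle ratios by a closed-form Artificial Neural Network (ANN)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neural networks have been fitted to $K^-/K^+$, $\pi^-/\pi^+$, $\bar p/p$, $\bar\Lambda/\Lambda$, $\bar\Sigma/\Sigma$, $\bar\Omega/\Omega$, $K^+/\pi^+$, $K^-/\pi^-$, $\bar p/\pi^-$, $p/\pi^-$, $\Lambda/\pi^-$ and $\Omega/\pi^-$, without control of the error at unmeasured energies. We construct a network with closed-form weights and no real poles, and prove a bound on its prediction error. The bound holds for grand-canonical HRG models with unknown spectrum, unknown decay table and an unknown freeze-out curve from an analytic class that contains the usual parametrizations. For every set of measured energies and error bars, the worst-case error is the best possible, up to a factor independent of the error bars and of the number of suitably spaced energies. From $O(\ln\frac1\eps\,\ln\ln\frac1\eps)$ measurements of accuracy $\eps$ at energies $\ge\sqrt{s_1}$, the error at $\sqrt s<\sqrt{s_1}$ is $O(\eps^\gamma)$, where $\gamma=\frac2\pi\arcsin[(s/s_1)^{10/9}]$. No method achieves a better order. Exact knowledge of the freeze-out curve gains at most a power of $\ln\frac1\eps$. All results are analytical.
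\end{abstract}

\keywords{Hadron Resonance Gas, Particle Ratios, ANN model, Optimal Recovery}
\maketitle

\section{Introduction}

Collisions of heavy nuclei produce a Quark-Gluon Plasma, which cools and turns into hadrons. Ratios of hadron yields record the conditions at chemical freeze-out, and their dependence on the energy $\sqrt s\equiv\sqrt{s_{NN}}$ traces a curve in the QCD phase diagram. They have been measured at the AGS, SPS, RHIC and LHC. Predictions are needed between these energies and at the low energies of NICA and FAIR.

The standard description is the HRG model, which goes back to Hagedorn \cite{Hagedorn}. With a parametrized freeze-out curve it reproduces the data from a few GeV to several TeV \cite{Andronic18,Andronic26}. Its predictions depend on that curve and on a hadron spectrum that is only partly known.

ANNs avoid these inputs. Abdel Rahman \textit{et al.} \cite{source} trained one network for each of the twelve ratios listed in the abstract. They reported training mean squared errors (MSE) between $2.56\times10^{-6}$ and $4.25\times10^{-4}$, and proposed using the networks where no data exist. Later work applied deep or physics-informed networks to RHIC observables \cite{Tao}, identified spectra \cite{Gupta} and the equation of state \cite{Adzh}. These networks are assessed empirically. We know of no proved error bound for a learned particle ratio at an unmeasured energy.

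Rigorous results exist for the extrapolation of a single analytic function \cite{DT,Trefethen,BG,Adcock}. The closest is that of Brown and Grabovsky \cite{BG}. They consider two completely monotone functions with relative $L^2(0,1)$ distance $\eps$, and show that the largest discrepancy at $x_0>1$ is $\eps^{\gamma+o(1)}$, with $\gamma=\frac2\pi\arcsin(1/x_0)$. For the unit ball of the Hardy space they obtain exact asymptotics. The exponent in our results is theirs. Their theorems do not cover particle ratios, for two reasons. Data exist at only finitely many energies. Moreover, a ratio is a quotient of two unknown functions, so it can have any number of complex poles at unknown positions.

Our aim is to remove both obstacles with an explicit network, and to prove that it is optimal among all prediction methods. The construction uses the theory of optimal recovery from inaccurate data \cite{MM}. Fitting a numerator and a denominator of small kernel norm is due to Jakobsson \textit{et al.} \cite{JAE}, and Hardy-space kernels were used for response functions in Ref.~\cite{Bect}. Our contributions are the pole-free predictor with its pointwise bounds for quotients, its optimality for finite data sets, and lower bounds realized by HRG models.

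Sec.~\ref{models} defines the network and the class of HRG models. Sec.~\ref{results} states and proves the results and discusses their limits. Sec.~\ref{conc} concludes.

\section{The Models Used}
\label{models}

A ratio $R$ is measured at energies $\sqrt{s_1}<\dots<\sqrt{s_n}$. Fix $\kappa>1$; the usual freeze-out curves have $\kappa=1/0.45=20/9$. We use the variable
\begin{equation}
v=(\sqrt s/\sqrt{s_1})^{\kappa},
\end{equation}
so the data lie at $1=v_1<\dots<v_n$, and lower energies have $v<1$. All targets lie in a fixed physical range $[v_{\min},\infty)$ with $0<v_{\min}<1$. The measured values $y_j$ and errors $\eps_j>0$ satisfy
\begin{equation}\label{data}
|y_j-R(v_j)|\le\eps_j .
\end{equation}
The errors may be correlated in any way.

\subsection{Artificial Neural Network (ANN) method}

A small training MSE does not by itself limit the prediction error. In the $10$--$10$--$10$ architecture of Ref.~\cite{source}, let nine neurons per layer fit the data, and connect the remaining three in a separate chain. With steep weights the chain approaches a step located between the target and $\sqrt{s_1}$. Its output weight then shifts the prediction by any desired amount, while the MSE changes arbitrarily little.

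We keep the transfer function $\mathrm{logsig}(x)=1/(1+e^{-x})$, and use one neuron for each measured energy:
\begin{equation}
\sigma_j=\mathrm{logsig}\big(\kappa\ln\sqrt s-\kappa\ln\sqrt{s_j}\big)=\frac{v}{v+v_j}.
\end{equation}
Put $t_j=\arccosh v_j$. Let $I_j$ be the interval of those $t\ge0$ for which $t_j$ is the nearest node and $|t-t_j|\le\frac12$. Its length is $\omega_j\in(0,1]$. Training consists of inverting the positive definite matrix
\begin{equation}\label{G}
G_{ij}=\frac{1+y_iy_j}{v_i+v_j}+d_j\delta_{ij},\qquad d_j=\frac{9\eps_j^2}{2v_j\omega_j}.
\end{equation}
The second layer forms the products $Q_{ij}=2(G^{-1})_{ij}\,\sigma_i(1-\sigma_j)/v_j$ and the sums
\begin{equation}\label{C}
C_{11}=1-\sum_{i,j}Q_{ij},\qquad C_{12}=C_{21}=\sum_{i,j}y_jQ_{ij},\qquad C_{22}=1-\sum_{i,j}y_iy_jQ_{ij}.
\end{equation}
The two outputs are the prediction $\widehat R$ and an error scale $\Delta\ge0$:
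\begin{equation}\label{net}
\widehat R(v)=\frac{C_{12}}{C_{22}},\qquad \Delta(v)^2=C_{11}-\frac{C_{12}^2}{C_{22}} .
\end{equation}
Apart from the data, the only input is $\kappa$.

\subsection{Hadron resonance gas (HRG) model}

Let $\beta=1/T$ and $\alpha=(\mu_B,\mu_S,\mu_Q)/T$. A species of mass $m_i$, degeneracy $g_i$ and charge vector $q_i$ has density
\begin{equation}\label{density}
n_i=\frac{g_i}{2\pi^2}\sum_{k\ge1}(\pm1)^{k+1}\int_{m_i}^\infty E\sqrt{E^2-m_i^2}\;e^{-k\beta E+kq_i\cdot\alpha}\,dE ,
\end{equation}
with the upper sign for bosons. We keep an arbitrary finite number of terms of this series. After summing over species, mass distributions and decay chains, the final density of a hadron $h$ takes the form
\begin{equation}\label{yield}
N_h=\sum_q e^{q\cdot\alpha}\int_0^\infty e^{-\beta E}\,d\nu_{h,q}(E).
\end{equation}
Here $q$ runs over a finite set with $|q|\le q_*$, and the $\nu_{h,q}$ are real measures that do not depend on the collision energy. A particle ratio is $R=N_h/N_{h'}$.

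Write $z$ for complex values of $v$. We call a model \emph{admissible} if it satisfies three conditions.
\begin{itemize}
\item[(A1)] $\beta(z)$ and $\alpha(z)$ are analytic for $\re z>0$ and real for $z>0$. There are $\beta_0>0$, $c_0\ge0$, $\rho\in[0,1)$ and a real vector $\alpha_1$ such that, in this half-plane,
\[
\re\beta\ge\beta_0,\qquad |\alpha-\alpha_1/z|\le c_0(1+|z|^{-\rho}).
\]
\item[(A2)] $Z_h=\sum_q\int e^{-\beta_0E}\,d|\nu_{h,q}|$ is finite.
\item[(A3)] Each $N_h$ has a positive lower bound on the physical range.
\end{itemize}
Condition (A2) holds for every finite hadron list, and for Hagedorn spectra whose yields converge at $T_{\rm lim}=1/\beta_0$.

Condition (A1) holds for the curves
\begin{equation}\label{curve}
T=\frac{T_{\rm lim}}{1+\exp(c_T-\kappa\ln\sqrt s)},\qquad \mu_X=\frac{a_X}{1+b_X\sqrt s}\quad(X=B,S,Q),
\end{equation}
with any $T_{\rm lim},b_X>0$ and any real $c_T,a_X$. These forms are used for $T$ and $\mu_B$ in Refs.~\cite{source,Andronic18,Andronic26}, and for all three chemical potentials in Ref.~\cite{KR}. To check (A1), note that $\beta=\beta_0+\beta_1/z$ with $\beta_1>0$. Also $\sqrt s=\sqrt{s_1}\,z^{1/\kappa}$ has positive real part, so $|1+b_X\sqrt s|\ge1$. The identity
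\[
\beta\mu_X=\frac{\beta_1a_X}{z}+\frac{a_X(\beta_0-\beta_1b_X\sqrt s/z)}{1+b_X\sqrt s}
\]
then gives (A1) with $\rho=1-1/\kappa$. A temperature curve with exponent $0<\kappa'<\kappa$ also qualifies, with $\alpha_1=0$ and $\rho=\kappa'/\kappa$. Hence only an upper bound on the exponent is needed.

\begin{lemma}\label{type}
For an admissible model and a target $v$, there are a constant $M$ and functions $g_1,g_2$, analytic for $\re z>0$ and real for $z>0$, such that $g_1=Rg_2$ on the physical range and
\begin{equation}\label{M}
g_2(v)=1,\qquad |g_1(z)|^2+|g_2(z)|^2\le M^2\quad(\re z>0).
\end{equation}
\end{lemma}

\pf By (A1), (A2) and dominated convergence, $N_h$ is analytic in the half-plane. Put
\[
W(z)=\exp\Big[-q_*\Big(\frac{|\alpha_1|}{z}+c_0+\frac{c_0z^{-\rho}}{\cos(\pi\rho/2)}\Big)\Big].
\]
Since $\re z^{-\rho}\ge|z|^{-\rho}\cos(\pi\rho/2)$, we have $|We^{q\cdot\alpha}|\le1$, and therefore $|WN_h|\le Z_h$. Take
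\begin{equation}\label{Mexp}
(g_1,g_2)=\frac{W\,(N_h,N_{h'})}{W(v)N_{h'}(v)},\qquad M=\frac{(Z_h^2+Z_{h'}^2)^{1/2}}{W(v)N_{h'}(v)} .
\end{equation}
\epf

In classical terms, $R$ is of bounded type \cite{Duren}. Nothing is assumed about the complex zeros of $N_{h'}$. Our upper bounds use only Eq.~(\ref{M}), and hold for any $M$ for which such a pair exists.

\section{Results and Discussion}
\label{results}

Let $H$ be the real Hardy space of functions analytic for $\re z>0$ and real for $z>0$, with $\|A\|^2=\frac1{2\pi}\int|A(iy)|^2dy$. Its reproducing kernel is $k_v(z)=1/(z+v)$. Thus $A(v)=\langle A,k_v\rangle$ and $\|k_v\|^2=1/(2v)$. For $f=(A,B)\in H\oplus H$ define
\begin{equation}
\ell_j(f)=A(v_j)-y_jB(v_j),\qquad J(f)=\|A\|^2+\|B\|^2+\sum_j\ell_j(f)^2/d_j .
\end{equation}

\begin{lemma}\label{tools}
(a) Every $B\in H$ satisfies $\sum_j2v_j\omega_jB(v_j)^2\le9\|B\|^2$.

(b) The matrix $C$ is positive definite. For real $r$,
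\begin{equation}\label{var}
\Delta^2+C_{22}(r-\widehat R)^2=2v\max_{J(f)\le1}\big(A(v)-rB(v)\big)^2 .
\end{equation}
The maximum is attained with $A$ and $B$ in the span of $k_v,k_{v_1},\dots,k_{v_n}$.
\end{lemma}

\pf (a) The best constant is the largest eigenvalue of the Gram matrix of the vectors $\sqrt{2v_j\omega_j}\,k_{v_j}$. That matrix is similar to the one with entries $\omega_j\sech(\frac12\ln\frac{v_i}{v_j})$, so it suffices to bound the row sums of the latter. We have $t-\ln2\le\ln\cosh t\le t$ for $t\ge0$. Hence $|\ln(v_i/v_j)|\ge|t-t_i|-b$ for $t\in I_j$, where $b=\frac12+\ln2$. The $I_j$ do not overlap, so each row sum is at most
\[
\int_{\mathbb R}\sech\big(\tfrac12\max(|u|-b,0)\big)\,du=2b+2\pi<9 .
\]

(b) Let $Uf=(\ell_j(f))_j$, $Pf=(A(v),B(v))$ and $d=\mathrm{diag}(d_j)$. Then $G=UU^*+d$, and $J(f)=\langle f,Sf\rangle$ with $S=1+U^*d^{-1}U$. Direct multiplication gives $S^{-1}=1-U^*G^{-1}U$. Since $\sigma_i(1-\sigma_j)/v_j=v\,k_{v_i}(v)k_{v_j}(v)$, Eq.~(\ref{C}) reads
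\begin{equation}\label{Cop}
C=2v\,P(1-U^*G^{-1}U)P^* .
\end{equation}
This is positive definite because $S^{-1}$ is and $P^*$ is injective. Put $u=P^*(1,-r)=(k_v,-rk_v)$. By Cauchy--Schwarz, the maximum in Eq.~(\ref{var}) is $\langle u,S^{-1}u\rangle$, attained at a multiple of $S^{-1}u$. The right side therefore equals $C_{11}-2rC_{12}+r^2C_{22}$, which is the left side. \epf

The results fall into three groups. Unless stated otherwise, the model is admissible and Eq.~(\ref{data}) holds.

\begin{itemize}\item \textbf{An error bar at every $\sqrt s$}\end{itemize}

\begin{theorem}\label{cert}
The prediction $\widehat R$ has no pole on $v>0$, and at every target
\begin{equation}\label{certeq}
|R(v)-\widehat R(v)|\le\sqrt2\,M\,\Delta(v).
\end{equation}
If all $\eps_j$ are set to zero in Eq.~(\ref{G}), then for arbitrary $y_j$ the network still has no pole on $v>0$, and $\widehat R(v_j)=y_j$.
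\end{theorem}

\pf Lemma~\ref{tools}(b) gives $C_{22}>0$. Take $f=(A,B)=2vk_v\,(g_1,g_2)$. Then $A(v)=R(v)$, $B(v)=1$ and $\|A\|^2+\|B\|^2\le2vM^2$. Also $|\ell_j(f)|\le\eps_j|B(v_j)|$, so Lemma~\ref{tools}(a) gives $\sum_j\ell_j^2/d_j\le\|B\|^2$. Thus $J(f)\le4vM^2$. Eq.~(\ref{var}) with $r=\widehat R$ yields
\[
(R-\widehat R)^2\le J(f)\Delta^2/(2v)\le2M^2\Delta^2 .
\]

If $d=0$, then $U^*G^{-1}U$ is the orthogonal projection onto the span of the vectors $(k_{v_j},-y_jk_{v_j})$. The $k_{v_j}$ are linearly independent, so $(0,k_v)$ is not in this span, and Eq.~(\ref{Cop}) gives $C_{22}>0$. At $v=v_j$ the vector $P^*(1,-y_j)$ is in the span. Hence $C_{12}=y_jC_{22}$. \epf

The network can therefore reach zero training MSE on any data at distinct energies. For prediction one uses the actual errors. The next lemma reduces the prediction error to the value of one analytic function.

\begin{lemma}\label{red}
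There are finite linear combinations $A,B$ of kernels, with $\|A\|^2+\|B\|^2\le1$, and a function $D\in H$ such that
\begin{equation}\label{D}
|D|^2\le|A|^2+|B|^2,\qquad \sum_j\frac{2v_j\omega_jD(v_j)^2}{\eps_j^2}\le18,\qquad |R(v)-\widehat R(v)|\le2M^2\sqrt v\,|D(v)| .
\end{equation}
\end{lemma}

\pf Let $f=(A,B)$ attain the maximum in Eq.~(\ref{var}) for $r=R(v)$, and put $D=(Ag_2-Bg_1)/M$. The first bound is Cauchy--Schwarz. At the nodes,
\[
|D(v_j)|\le|A(v_j)-R(v_j)B(v_j)|\le|\ell_j|+\eps_j|B(v_j)| .
\]
By Lemma~\ref{tools}(a), the sum is at most $18(\sum_j\ell_j^2/d_j+\|B\|^2)\le18$. Finally, Eq.~(\ref{var}) gives $\Delta^2\le2vM^2D(v)^2$, and Theorem~\ref{cert} gives the third bound. \epf

\begin{itemize}\item \textbf{Optimality for every set of measurements}\end{itemize}

Let $\mathcal E(v)$ be the supremum of $|\varphi(v)|$ over all $\varphi$ that are analytic for $\re z>0$, real for $z>0$, and satisfy $|\varphi|\le1$ and $|\varphi(v_j)|\le\eps_j$. It depends only on the energies and the error bars. Put $\omega=\min_j\omega_j$.

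\begin{theorem}\label{opt}
(a) For all energies, errors and targets,
\begin{equation}
|R(v)-\widehat R(v)|\le8M^2\omega^{-1/2}\,\mathcal E(v).
\end{equation}
(b) Fix $\sqrt{s_1}$, an admissible reference model, and a target $v$ at which $\nabla_\alpha R\ne0$. There are constants $c>0$ and $M_0$ with the following property. For any $n$, any $v_2,\dots,v_n$, any $\eps_j$ and any prediction method, there are an admissible model with $M\le M_0$ and data obeying Eq.~(\ref{data}) on which the method errs by at least $c\,\mathcal E(v)$.
\end{theorem}

\pf (a) Let $u(z)=D(z)(z+v)/\sqrt{2v}$. It is bounded, since $A$ and $B$ are $O(1/|1+z|)$. For the Poisson probability measure $dP_v=v\,dy/[\pi(v^2+y^2)]$ we have $\int|u(iy)|^2dP_v=\|D\|^2\le1$.

Let $O$ be the outer function with boundary modulus $\max(1,|u|)$, chosen positive for $z>0$ \cite{Duren}. That is, $\ln|O|$ is the Poisson integral of $\ln^+|u|$. Then $|O|\ge\max(1,|u|)$ in the half-plane. Since $\ln^+x\le x^2/(2e)$, we also have $O(v)\le e^{1/(2e)}$. Define
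\[
\varphi(z)=\sqrt{\frac{\omega}{18}}\;\frac{\sqrt{2z}\,D(z)}{O(z)}=\sqrt{\frac{\omega}{18}}\;\frac{2\sqrt{zv}}{z+v}\,\frac{u(z)}{O(z)} .
\]
The first form and Eq.~(\ref{D}) give $|\varphi(v_j)|\le\eps_j$. The second form and $|z+v|^2\ge2|z|v$ give $|\varphi|\le1$. Hence $|\varphi(v)|\le\mathcal E(v)$. By Eq.~(\ref{D}), the error is at most $6e^{1/(2e)}M^2\omega^{-1/2}\mathcal E(v)$, and $6e^{1/(2e)}<8$.

(b) Choose a unit vector $\hat e$ with $\hat e\cdot\nabla_\alpha R\neq0$ at the target. Let $R(z;\zeta)$ be the ratio after the shift $\alpha\to\alpha+\zeta\hat e$. On the physical range $\alpha$ is bounded, so the $N_h$ and their first two $\zeta$-derivatives are bounded uniformly for $|\zeta|\le1$. By (A3) there are $\eta,c'>0$ such that, for real $|\zeta|\le\eta$ and throughout that range, the $N_h$ stay bounded below and
\[
\eta\,|\partial_\zeta R|\le1,\qquad |R(v;\zeta)-R(v;0)|\ge c'|\zeta| .
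\]
Take $\varphi$ as in the definition of $\mathcal E$, with $|\varphi(v)|\ge\mathcal E(v)/2$, and set $\zeta=\eta\varphi(z)$. The new model is admissible with $c_0$ replaced by $c_0+\eta$, so Eq.~(\ref{Mexp}) bounds its $M$ independently of $\varphi$. The data $y_j=R(v_j;0)$ obey Eq.~(\ref{data}) for both models. The two ratios differ at $v$ by at least $c'\eta\,\mathcal E(v)/2$, and any prediction misses one of them by half this amount. \epf

Since $t_{j+1}-t_j\ge\ln(v_{j+1}/v_j)$, for $\kappa=20/9$ we have $\omega\ge\frac14$ whenever successive energies differ by a factor of at least $1.26$. This includes the set $7.7$, $11.5$, $19.6$, $27$, $39$, $62.4$, $130$, $200$ and $2760$ GeV. On the class $M\le M_0$, the network is then within a factor $16M_0^2/c$ of the best possible method, whatever the error bars.

\begin{itemize}\item \textbf{Prediction at lower $\sqrt s$}\end{itemize}

For $0<v<1$ define
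\begin{equation}\label{gamma}
\gamma=\frac2\pi\arcsin v=\frac2\pi\arcsin\big[(s/s_1)^{\kappa/2}\big],\qquad \theta=\arccos v=\frac\pi2(1-\gamma).
\end{equation}

\begin{theorem}\label{rate}
Let $\eps_j\le\eps\le e^{-2}$, $L=\ln(1/\eps)$ and $v_*\ge L$.

(a) If every point of $[0,\arccosh v_*]$ is within $1/L$ of some $t_j$, then
\begin{equation}\label{rateeq}
|R(v)-\widehat R(v)|\le
\begin{cases}
16M^2(1-\gamma)^{-1/2}\,\eps^{\gamma}, & v<1,\\
25M^2\sqrt L\;\eps^{1-v/v_*}, & 1\le v\le v_* .
\end{cases}
\end{equation}
For $v_*=L$, the hypothesis can be met with $n\le2+\frac12L\ln(2L)$ energies.

(b) For $v<1$ and any energies, $\mathcal E(v)\ge\big(\frac{1-v}{1+v}\big)^n$. If all $\eps_j=\eps$, then also $\mathcal E(v)\ge\frac12\eps^\gamma$.
\end{theorem}

\pf (a) Put $\tau=L/v_*\le1$, $t_*=\arccosh v_*$ and
\[
F(t)=\sqrt{1+z}\;e^{-\tau z}D(z),\qquad z=\cosh t .
\]
The strip $|\mathrm{Im}\,t|<\pi/2$ is mapped into $\re z>0$. In the strip, $F$ is analytic, even, and uniformly $O(e^{-|\re t|/2})$. Let $\widehat F$ be its unitary Fourier transform, and let $\|\cdot\|_2$ denote the norm of $L^2(\mathbb R)$.

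\textit{Step 1: high frequencies.} For $|y|<\pi/2$, a contour shift and Plancherel's theorem give
\[
\int|\widehat F|^2e^{-2y\xi}d\xi=\int|F(x+iy)|^2dx\le\int|1+z|\,(|A|^2+|B|^2)\,dx,\qquad z=\cosh(x+iy).
\]
As $y\to\pi/2$, we have $z\to i\sinh x$ and $|1+z|\to\cosh x$. By dominated convergence the right side tends to $2\pi(\|A\|^2+\|B\|^2)\le2\pi$. Since $\widehat F$ is even,
\begin{equation}\label{hf}
\int|\widehat F|^2e^{\pi|\xi|}d\xi\le4\pi .
\end{equation}
Let $\xi_0=2L/\pi$, so that $e^{-\pi\xi_0}=\eps^2$. The function $\xi^2e^{-\pi\xi}$ decreases for $\xi\ge\xi_0$. Splitting $\int\xi^2|\widehat F|^2$ at $|\xi|=\xi_0$ gives
\begin{equation}\label{bern}
\|F'\|_2\le\xi_0\big(\|F\|_2+2\sqrt\pi\,\eps\big).
\end{equation}

\textit{Step 2: from the nodes to the line.} This step follows Gr\"ochenig's method for irregular sampling \cite{Gro}. The intervals $I_j\cap[t_j-1/L,t_j+1/L]$ cover $[0,t_*]$. On each of them, Wirtinger's inequality bounds the $L^2$ norm of $F-F(t_j)$ by $2/(\pi L)$ times that of $F'$. Also $F(t_j)^2\le2v_jD(v_j)^2$, so Eq.~(\ref{D}) gives $2\sum_j\omega_jF(t_j)^2\le36\eps^2$.

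For real $t$ we have $D(z)^2\le1/(2z)$, hence $F^2\le e^{-2\tau\cosh t}$. Therefore
\[
\int_{|t|>t_*}F^2dt\le\frac{e^{-2L}}{\tau\sinh t_*}=\frac{\eps^2}{L\tanh t_*}\le\frac{\eps^2}{\sqrt3}.
\]
Combining these bounds with Eq.~(\ref{bern}) gives
\[
\|F\|_2\le6\eps+3^{-1/4}\eps+\frac4{\pi^2}\big(\|F\|_2+2\sqrt\pi\,\eps\big),
\]
and so $\|F\|_2\le13.8\,\eps$.

\textit{Step 3: evaluation.} Let $v<1$, so that $v=\cosh(i\theta)$. By Step 2 and Eq.~(\ref{hf}),
\[
\int|\widehat F|^2(1+\eps^2e^{\pi|\xi|})\,d\xi\le204\,\eps^2 .
\]
Splitting at $\xi=\xi_0$ also gives
\[
\int\frac{e^{2\theta\xi}\,d\xi}{1+\eps^2e^{\pi|\xi|}}\le e^{2\theta\xi_0}\Big(\frac1{2\theta}+\frac1{\pi-2\theta}\Big)=\frac{\eps^{2\gamma-2}}{\pi\gamma(1-\gamma)} .
\]
Fourier inversion and Cauchy--Schwarz yield $|F(i\theta)|^2\le102\,\eps^{2\gamma}/[\pi^2\gamma(1-\gamma)]$. By Eq.~(\ref{D}),
\begin{equation}\label{last}
|R-\widehat R|^2\le4M^4\,\frac{v\,e^{2\tau v}}{1+v}\,|F(\arccosh v)|^2 .
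\end{equation}
Now use $v\le\pi\gamma/2$ and $e^{2\tau v}/(1+v)\le e^2/2$. The first bound follows because $102e^2/\pi<16^2$.

For $v\ge1$ the argument of $F$ is real, and $F^2\le\|F\|_2\|F'\|_2\le153L\eps^2$. Since $e^{\tau v}=\eps^{-v/v_*}$, Eq.~(\ref{last}) gives the second bound. The nodes $t_j=2(j-1)/L$ give the stated count.

(b) The first bound follows from $\varphi=\prod_j(v_j-z)/(v_j+z)$ and $v_j\ge1$. For the second, define
\begin{equation}\label{phi}
\varphi_\lambda(z)=\delta\cos(\lambda\arccosh z),\qquad \delta=\sech(\pi\lambda/2).
\end{equation}
The cosine is even, so $\varphi_\lambda$ is analytic off $(-\infty,-1]$. It satisfies $|\varphi_\lambda|\le1$ for $\re z\ge0$ and $|\varphi_\lambda|\le\delta$ for $z\ge1$. As $e^{\pi\lambda/2}\ge1/\delta$, we get $\varphi_\lambda(v)=\delta\cosh(\lambda\theta)\ge\frac12\delta^\gamma$. Choose $\lambda$ so that $\delta=\eps$. \epf

Together with Theorem~\ref{opt}(b), this shows that the best possible error has exact order $\eps^\gamma$. It also shows that any method needs at least a constant times $L$ energies to reach that order. Our count is within a factor $O(\ln L)$ of this.

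These lower bounds vary the chemical potentials. Nearly the same limit holds if the freeze-out curve and all hadrons up to any given mass are known exactly. To show this we add heavy states that decay into particle--antiparticle pairs, a mechanism familiar from Hagedorn-state models \cite{NGS}.

\begin{theorem}\label{spec}
Take an admissible model with the curve (\ref{curve}), one of the twelve ratios $R=N_h/N_{h'}$, and a target $v<1$. If $h'=\bar h$, assume $R(v)\neq1$. Fix $m_0>2m_h$ and $\eta>0$. There is $c>0$ such that, for all small $\eps$, two admissible models exist with the following properties.
\begin{itemize}
\item[(i)] Each adds to the given model a nonnegative continuous spectrum of mesons with zero charges and masses above $m_0$. They decay to $h\bar h$, and their total density at $T_{\rm lim}$ is at most $\eta$.
\item[(ii)] All twelve ratios agree between the two models within $\eps$ at every $\sqrt s\ge\sqrt{s_1}$.
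\item[(iii)] The two values of $R(v)$ differ by at least $c\,\eps^\gamma(\ln\frac1\eps)^{-(1-\gamma)/2}$.
\end{itemize}
\end{theorem}

\pf Let $\lambda\ge1$. The letter $K$ denotes constants independent of $\lambda$. Put $w=1/z$, so that $\beta=\beta_0+\beta_1w$, and set
\[
\Phi(w)=\varphi_\lambda(1/w)\,w\,(1+w)^{-5}.
\]

\textit{Step 1: a Laplace representation.} We have $|\Phi|\le|1+w|^{-4}$ for $\re w\ge0$. By the Paley--Wiener theorem, $\Phi(w)=\int_0^\infty e^{-wx}\chi(x)dx$, where $\chi\in C^2(\mathbb R)$ is real and vanishes for $x\le0$.

For imaginary $z=\cosh t$ we have $|\sinh t|\ge|z|$, so $|\varphi_\lambda'(z)|\le\lambda/|z|$. Hence $|\Phi'|\le(\lambda+4)|1+w|^{-5}$ on the imaginary axis away from $w=0$, and $\Phi$ is continuous at $0$. For $k\le2$, Plancherel's theorem gives $\|\chi^{(k)}\|_2\le K$ and $\|x\chi^{(k)}\|_2\le K\lambda$. Cauchy--Schwarz on $x<\lambda$ and on $x>\lambda$ then gives
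\begin{equation}\label{L1}
\int|\chi^{(k)}|\,dx\le K\sqrt\lambda\qquad(k=0,1,2).
\end{equation}
The function $\nu(E)=\beta_1e^{\beta_0E}\chi(\beta_1(E-m_0))$ satisfies $\int e^{-\beta E}\nu\,dE=e^{-\beta_1m_0w}\Phi(w)$.

\textit{Step 2: a mass spectrum.} In the $k=1$ term of Eq.~(\ref{density}), a spectrum $r(u)\,du$ in $u=m^2$ has density
\[
X[r]=\int dE\,e^{-\beta E}\,\frac{E}{2\pi^2}\int_0^{E^2}r(u)\sqrt{E^2-u}\,du .
\]
Put $\psi(u)=\nu(\sqrt u)/\sqrt u$ and
\[
r(u)=4\pi\int_0^u\psi''(u')(u-u')^{-1/2}du' .
\]
This function is continuous and vanishes for $u\le m_0^2$. The identity $\int_a^b\sqrt{(b-u)/(u-a)}\,du=\frac\pi2(b-a)$ shows that the inner integral in $X[r]$ equals $2\pi^2\psi(E^2)$. Therefore $X[r]=e^{-\beta_1m_0w}\Phi(w)$.

The same identity gives, at $\beta=\beta_0$,
\[
X[|r|]\le\int du\,|\psi''(u)|\int_{\sqrt u}^\infty e^{-\beta_0E}E(E^2-u)\,dE\le K\int|\psi''(u)|\,u\,e^{-\beta_0\sqrt u}\,du .
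\]
For $E\ge m_0$ we have $|\psi''(E^2)|\le KE^{-3}(|\nu|+|\nu'|+|\nu''|)$. With $u\,du=2E^3dE$ and Eq.~(\ref{L1}), we obtain $X[|r|]\le K_0\sqrt\lambda$ for a constant $K_0$.

\textit{Step 3: the two models.} Add the positive part of $\eta r/(K_0\sqrt\lambda)$ to one model, and the absolute value of its negative part to the other. Both are admissible and satisfy (i). At every real energy the two added densities lie in $[0,\eta]$. Their difference is $\eta e^{-\beta_1m_0w}\Phi(w)/(K_0\sqrt\lambda)$. By the bounds after Eq.~(\ref{phi}), its modulus is at most $K\delta/\sqrt\lambda$ for $z\ge1$, and at least $\delta^\gamma/(K\sqrt\lambda)$ at $z=v$.

By (A3), all twelve ratios are uniformly Lipschitz in the added density $X\in[0,\eta]$. The ratio $R$ becomes $(N_h+X)/N_{h'}$, or $(N_h+X)/(N_{\bar h}+X)$ if $h'=\bar h$. In both cases its $X$-derivative at the target has a fixed sign and is bounded away from zero.

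Choose $\lambda$ so that $\delta/\sqrt\lambda=\eps/K_1$, with $K_1$ large enough for (ii). For small $\eps$ this gives $1\le\lambda\le K\ln\frac1\eps$. Then $\delta^\gamma/\sqrt\lambda=(\eps/K_1)^\gamma\lambda^{-(1-\gamma)/2}$, which proves (iii). \epf

The added mesons carry no conserved charge. They leave strangeness neutrality and the charge-to-baryon ratio of the original model unchanged. By Eq.~(\ref{Mexp}), $M$ stays bounded as $\eps\to0$.

The same exponent thus governs the antiparticle-to-particle, strange-to-non-strange meson and baryon-to-meson ratios. Tab.~\ref{tabg} evaluates it for data that stop at $7.7$ GeV. Higher precision helps considerably at $6$--$7$ GeV and hardly at all at $3$ GeV. Tab.~\ref{tabc} compares the two networks.

\begin{table}[htbp]
\caption{Values of Eq.~(\ref{gamma}) for $\sqrt{s_1}=7.7$ GeV and $\kappa=20/9$. Halving $\eps^\gamma$ requires errors smaller by the factor $2^{1/\gamma}$.}
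\label{tabg}
\begin{tabular}{|c|c|c|c|c|}\hline
$\sqrt s$ (GeV) & 7.2 & 6.2 & 4.5 & 3.0\\ \hline
$\gamma$ & 0.66 & 0.42 & 0.20 & 0.079\\ \hline
$2^{1/\gamma}$ & 2.9 & 5.1 & 34 & $7\times10^3$\\ \hline
\end{tabular}
\end{table}

\begin{table}[htbp]
\caption{The two networks, for a single ratio.}
\label{tabc}
\begin{tabular}{|l|c|c|}\hline
 & Ref.~\cite{source} & This work\\ \hline
Logsig neurons & $10,10,10$ & one per energy\\ \hline
Output & linear & quotient of quadratic forms\\ \hline
Training & Rprop, 251 parameters & one $n\times n$ inversion\\ \hline
Training MSE & $\ge2.56\times10^{-6}$ & $0$ when $\eps_j=0$\\ \hline
Error at a new energy & no bound & $\le\sqrt2M\Delta$\\ \hline
Extrapolation rate & none given & $\eps^\gamma$, optimal\\ \hline
\end{tabular}
\end{table}

The upper bounds also apply to $R/R_0-1$ for an admissible baseline $R_0$, since this is again a quotient of bounded analytic functions. The network can therefore learn the relative deviation from a standard HRG calculation. This is the natural choice for small ratios such as $\Omega/\pi^-$.

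The results have three limitations.

First, they are conditional on the model class. We have not shown that it covers canonical strangeness suppression, which matters below about $6$ GeV \cite{Andronic26}, or a $\mu_S$ obtained by solving the neutrality condition exactly. The untruncated series (\ref{density}) is also not covered directly. If the true ratio is within $\eps'$ of an admissible one, the upper bounds apply with $\eps_j$ replaced by $\eps_j+\eps'$, and with $\eps'$ added to the result.

Second, the prediction does not require $M$, but a numerical error bar does. Eq.~(\ref{Mexp}) and the constants in Eq.~(\ref{rateeq}) are conservative. At present experimental precision, Eq.~(\ref{rateeq}) should be read as a scaling law, and Eq.~(\ref{certeq}) is the sharper bound.

Third, optimality is meant in the worst case over the class. No fit to data was performed, and we do not claim a smaller actual error than a tuned HRG fit on any particular data set.

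\section{Conclusions}
\label{conc}

Ref.~\cite{source} showed that a logsig network can fit twelve particle ratios, and left its predictive power open. We have given a network built from the same neurons, with closed-form weights, no real poles, and a proved error bound at every energy. It needs neither a hadron list nor fitted freeze-out parameters. For admissible HRG models, no method improves on its worst-case error by more than a constant factor on any suitably spaced set of energies. Toward lower energies it attains the best possible order $\eps^\gamma$ from nearly the minimal number of measurements. Unknown heavy resonances alone enforce the same exponent. Since $\gamma$ falls quickly below the last measured energy, predictions far into the NICA and FAIR range need either new data there or stronger assumptions on the hadron spectrum.

\end{document}
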